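\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Leb}{\mathscr{L}^d}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The fully discrete JKO scheme]{The fully discrete JKO scheme:\\ convergence in every regime and the optimal rate}
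\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fully discrete JKO scheme minimizes over measures carried by the nodes of a mesh of size $h$, with time step $\tau$. Hraivoronska and Santambrogio proved its convergence on regular grids when $h/\tau\to0$. We extend this result to arbitrary meshes, to every convex superlinear energy density and to every Lipschitz potential, without assuming a chain rule. On regular grids we also identify the limit when $h/\tau\to\kappa>0$: the velocity is rounded to the lattice $\kappa\Z^d$. For displacement semiconvex energies, including the Fokker--Planck, porous medium and crowd motion models, we prove that the error is $O(\tau+h/\tau)$ on any mesh, and that this rate is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The scheme of Jordan, Kinderlehrer and Otto \cite{JKO} approximates a Wasserstein gradient flow by a sequence of variational problems. These problems become finite-dimensional if the competitors are required to live on a fixed finite set. Hraivoronska and Santambrogio \cite{HS} introduced this discretization on the grid $h\Z^d$. They showed that it is consistent when $h/\tau\to0$, and that it can freeze or drift otherwise. Their work leaves open the speed of convergence, the case of irregular meshes, and the description of the limit when $h$ and $\tau$ are comparable. This paper addresses these three questions.

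\subsection{The scheme and the equations that it approximates}
Let $\Omega\subset\R^d$ be a bounded domain and consider the energy
\begin{equation}\label{eq:F}
\F(\rho)=\int\big(f(u)+Vu\big)\dd z\quad\text{if }\rho=u\Leb,\qquad \F(\rho)=+\infty\quad\text{otherwise},
\end{equation}
with $f$ convex. Its gradient flow is
\begin{equation}\label{eq:PDE}
\partial_tu=\Delta p+\dv(u\nabla V),\qquad p=uf'(u)-f(u),
\end{equation}
with no flux through $\partial\Omega$. The choices $f(s)=s\log s$ and $f(s)=s^m/(m-1)$ give the Fokker--Planck and porous medium equations. If $f$ is zero on $[0,1]$ and infinite elsewhere, one obtains the crowd motion model of \cite{MRS}.

Given a finite set of nodes $\calT^h$ with cell volumes $m_x$, the scheme is
\begin{equation}\label{eq:JKO}\tag{JKO$^{h,\tau}$}
\rho^{h,\tau}_{k+1}\in\arg\min_{\rho\in\calP(\calT^h)}\Big\{\F^h(\rho)+\frac1{2\tau}W_2^2(\rho,\rho^{h,\tau}_k)\Big\},\qquad \rho^{h,\tau}_0=\rho^h_0,
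\end{equation}
where $W_2$ is the usual quadratic Wasserstein distance and
\[
\F^h(\rho)=\sum_{x\in\calT^h}m_x\big(f(u_x)+V(x)u_x\big)\qquad\text{for }\rho=\sum_{x\in\calT^h}m_xu_x\delta_x.
\]

\subsection{Contribution}
The convergence theorem of \cite{HS} for \eqref{eq:PDE} requires a regular grid and a superlinear $f\in C^2((0,\infty))$. If $V\neq0$, it also requires that $f'$ be strictly increasing and that $f''(s)\ge cs^{-\theta}$ for large $s$, with $\theta<1+1/d$. It produces an energy-dissipation inequality, which yields the equation when a chain rule is available. Crowd motion is treated separately, for $V\in C^1$. We obtain the following improvements.

\begin{enumerate}
\item \emph{Convergence on arbitrary meshes.} If $h/\tau\to0$, the limits of the scheme are weak solutions of \eqref{eq:PDE}. The function $f$ may have kinks, affine pieces or infinite values, $V$ is only Lipschitz, and the cells may have any shape. The chain rule is proved along the limit curve.
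\item \emph{The remaining regimes.} On a regular grid, if $h/\tau\to\kappa\in(0,\infty)$, the limit solves the equation obtained from \eqref{eq:PDE} by rounding each component of the velocity to the nearest multiple of $\kappa$. If $h/\tau\to\infty$, the limit is constant in time.
\item \emph{The optimal rate.} Under displacement semiconvexity and a growth condition, which hold for the three models above on convex domains with $V\in C^{1,1}$, the error in $W_2$ is $O(\tau+h/\tau)$ for initial data with finite slope. This holds on every mesh, and it cannot be improved even for the heat equation.
\end{enumerate}

The proofs rest on the dual of one step of the scheme. For (1) and (2), duality gives a sharp discrete energy-dissipation inequality whose slope term is a supremum of expressions linear in the density and the pressure. It passes to weak limits and needs no De Giorgi interpolation. For (3), the minimal values of a discrete step and of an exact step can differ by a quadrature error of order $h$, and comparing them only gives the rate $\sqrt{h/\tau}$. We show that this error cancels in the duality gap, which is of order $h^2/\tau$.

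In (1) and (2) we do not prove uniqueness for the limit equation, so convergence is along subsequences, as in \cite{HS}. We do not claim a rate without displacement semiconvexity.

\subsection{Related work}
The closest work is \cite{HS}. Besides the scheme, we take from it the idea of comparing the Kantorovich potential at nearby nodes. The bound $O(h/\tau)$ is proved there for a single particle moving in a potential, and a rate for the equations with diffusion is mentioned as an open question. We are not aware of a later answer.

The rate of the usual JKO scheme is due to Ambrosio, Gigli and Savar\'e \cite{AGS}. Our propagation of errors uses their discrete variational inequality, symmetrized in the spirit of Carlen and Craig \cite{CC}. Inexact JKO steps are studied in \cite{DNV} from the viewpoint of convergence to minimizers, and Baradat and Cherf \cite{BC} obtain a rate for the entropic scheme. The dual problem for the pressure, and comparison principles for JKO steps, are developed by Jacobs, Kim and Tong \cite{JKT}.

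Quantized velocities and pinning at a critical ratio of the space and time steps are known for discrete interfaces; see Braides, Gelli and Novaga \cite{BGN} and the monograph \cite{Bra}. Doubly nonlinear equations arise from JKO schemes with non-quadratic costs, see \cite{CS}, and from JKO schemes with oscillating costs \cite{DGW}. We also use two standard devices for degenerate parabolic equations: compensated compactness as in \cite{Mou}, and the proof of a chain rule by time shifts as in \cite{AL}.

\medskip
\textbf{Outline.} Section~\ref{sec:setting} contains the setting and the main results. Section~\ref{sec:step} analyzes one step of the scheme. Section~\ref{sec:conv} identifies the limit in all regimes. Section~\ref{sec:rate} proves the error estimate and its optimality.

\section{Setting of the problem and statement of the main results}\label{sec:setting}

\subsection{Continuous models}
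Throughout, $\Omega$ is a bounded connected open set with Lipschitz boundary. For an open set $U$, we write $\calP(U)$ for the probability measures on $\overline U$. The following is always assumed.

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textbf{Assumption (A).} The function $f:[0,\infty)\to\R\cup\{+\infty\}$ is convex, lower semicontinuous and superlinear, $f(0)=0$, and $f(s_1)<\infty$ for some $s_1>1/|\Omega|$. The potential satisfies $V\in\Lip(\R^d)$.
\end{minipage}}
\medskip

The conjugate $f^*(\xi)=\sup_{s\ge0}(s\xi-f(s))$ is finite, convex and nondecreasing, with $f^*(-\infty)=0$ and $f^*(+\infty)=+\infty$. The relation between density and pressure is given by the graph
\[
G=\{(0,0)\}\cup\{(s,f^*(\xi)):\ \xi\in\R,\ s\in\partial f^*(\xi)\}.
\]
It is closed and monotone, and its intersection with any horizontal or vertical line is convex. Fix $s_0\in(1/|\Omega|,s_1)$. Since $s\in\partial f^*(\xi)$ implies $\xi(s_1-s)\le f(s_1)-\inf f$, we have
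\begin{equation}\label{eq:lowp}
q\le C\qquad\text{whenever }(s,q)\in G\text{ and }s\le s_0.
\end{equation}

\begin{example}
For $f(s)=s\log s$ the graph is $q=s$, and for $f(s)=s^m/(m-1)$ it is $q=s^m$. For crowd motion, it consists of the pairs with $0\le s\le1$, $q\ge0$ and $q(1-s)=0$, and (A) asks that $|\Omega|>1$.
\end{example}

Set $\Lat_0=\R^d$ and $\Lat_\kappa=\kappa\Z^d$ for $\kappa\in(0,\infty)$, and define
\[
H_\kappa(w)=\sup_{a\in\Lat_\kappa}\Big(a\cdot w-\frac{|a|^2}2\Big)=\frac{|w|^2}2-\frac{\dist^2(w,\Lat_\kappa)}2,\qquad R_\kappa=\partial H_\kappa.
\]
Thus $R_\kappa(w)$ is the convex hull of the points of $\Lat_\kappa$ nearest to $w$, and $R_0$ is the identity.

\begin{definition}
A curve $\rho_t=u_t\Leb$ in $C([0,T];\calP(\Omega))$ is a \emph{weak solution with rounding parameter} $\kappa\in[0,\infty)$ if there are $p\in L^2(0,T;W^{1,1}(\Omega))$ and vector fields $v,w\in L^2(u\dd z\dd t)$ such that
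\begin{equation}\label{eq:Pk}\tag{P$_\kappa$}
(u,p)\in G,\qquad uw=-\nabla p-u\nabla V,\qquad v\in R_\kappa(w)\qquad\text{a.e. in }(0,T)\times\Omega,
\end{equation}
and, for all $t\in[0,T]$ and $\varphi\in C^1(\R^d)$,
\begin{equation}\label{eq:CE}
\int_\Omega\varphi\,(u_t-u_0)=\int_0^t\!\!\int_\Omega uv\cdot\nabla\varphi.
\end{equation}
\end{definition}

For $\kappa=0$ this is the weak formulation of \eqref{eq:PDE} with the no-flux condition. For $\kappa>0$, the velocity vanishes wherever all components of $w$ are smaller than $\kappa/2$ in absolute value.

\subsection{Discretization}
\begin{definition}
A \emph{mesh of size $h$} is a finite set $\calT^h\subset\overline\Omega$ together with disjoint Borel sets $Q_x\subset B(x,\sqrt d\,h)$, $x\in\calT^h$, of measure $m_x>0$. Their union $\Omega_h$ must contain all points of $\Omega$ at distance greater than $\sqrt d\,h$ from $\partial\Omega$. The mesh is a \emph{regular grid} if $\calT^h$ is the intersection of $\Omega$ with a translate of $h\Z^d$ and $Q_x=x+[-h/2,h/2)^d$.
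\end{definition}

Regular grids are the meshes of \cite{HS}. In general, no assumption is made on the shapes or relative sizes of the cells, or on the position of the nodes. We let $\Pi:\Omega_h\to\calT^h$ send $Q_x$ to $x$. Since $|\Omega_h|\to|\Omega|$, we may and do take $h$ so small that $|\Omega_h|>1/s_0$.

Let $\tau=T/N$. We choose any sequence of minimizers in \eqref{eq:JKO}, starting from $\rho^h_0$ with $\F^h(\rho^h_0)<\infty$. We set $\rho^{h,\tau}_t=\rho^{h,\tau}_{k+1}$ for $t\in(k\tau,(k+1)\tau]$, and $\rho^{h,\tau}_t=\rho^h_0$ for $t\le0$. The function $u^h_t$ equals $\rho^{h,\tau}_t(\{x\})/m_x$ on $Q_x$ and vanishes outside $\Omega_h$.

\subsection{Main results}
\begin{theorem}[Convergence in every regime]\label{th:conv}
Assume \emph{(A)}. Let $h,\tau\to0$ along a sequence with $h/\tau\to\kappa\in[0,\infty]$. The meshes are arbitrary if $\kappa=0$ and are regular grids if $\kappa>0$. Suppose that $\rho^h_0\wto\rho_0$ narrowly and $\F^h(\rho^h_0)\to\F(\rho_0)<\infty$. Then a subsequence of $\rho^{h,\tau}$ converges in $W_2$, uniformly on $[0,T]$, and every such limit $\rho$ has the following properties.
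\begin{enumerate}
\item If $\kappa<\infty$, then $\rho$ is a weak solution with rounding parameter $\kappa$, and
\begin{equation}\label{eq:EE}
\F(\rho_t)+\int_0^t\!\!\int_\Omega u\,v\cdot w=\F(\rho_0)\qquad\text{for a.e. }t.
\end{equation}
If $f$ is strictly convex on its domain, then also $u^h\to u$ strongly in $L^1((0,T)\times\Omega)$.
\item If $\kappa=\infty$, then $\rho_t=\rho_0$ for all $t$.
\end{enumerate}
\end{theorem}

For the error estimate we need more structure.

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textbf{Assumption (B).} The domain $\Omega$ is convex and $V\in C^{1,1}(\R^d)$. The map $s\mapsto s^df(s^{-d})$ is convex and nonincreasing (McCann's condition \cite{McC}). There is $C_0$ such that $s\le C_0(1+q)$ for all $(s,q)\in G$.
\end{minipage}}
\medskip

The three model densities satisfy the conditions on $f$. Under (A) and (B), the usual JKO scheme started from $\rho_0$ with $\F(\rho_0)<\infty$ has a unique limit, the \emph{gradient flow} of $\F$ \cite{AGS}. We denote by $|\partial\F|$ the metric slope of $\F$ on $(\calP(\Omega),W_2)$.

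\begin{theorem}[Error estimate]\label{th:rate}
Assume \emph{(A)} and \emph{(B)}, and let $\rho$ be the gradient flow starting from $\rho_0$. Suppose that $\F(\rho_0)\le L$, $\F^h(\rho^h_0)\le L$ and $W_2(\rho^h_0,\rho_0)\le Lh$. Then, on every mesh of size $h$,
\[
\max_{0\le k\le N}W_2(\rho^{h,\tau}_k,\rho_{k\tau})\le C\Big(\sqrt\tau+\frac h\tau\Big).
\]
If in addition $|\partial\F|(\rho_0)\le L$, then
\begin{equation}\label{eq:rate}
\max_{0\le k\le N}W_2(\rho^{h,\tau}_k,\rho_{k\tau})\le C\Big(\tau+\frac h\tau\Big).
\end{equation}
The constant $C$ depends only on $\Omega,f,V,T$ and $L$.
\end{theorem}

Suitable data $\rho_0^h$ exist for every $\rho_0$ of finite energy; see the comment after Lemma~\ref{lem:geom}.

\begin{proposition}[Optimality]\label{prop:lower}
Let $\Omega=(0,1)$, $T=1$, $f(s)=s\log s$ and $V=0$. Consider the regular grid with nodes $x_i=(i-\frac12)h$, $1\le i\le n=1/h$, where $n\ge2$ and $h\le\tau$. For $\eps\in[0,\frac12]$, let $\rho_0$ have density $u_0(z)=1+\eps\cos\pi z$ and let $\rho^h_0=\sum_ihu_0(x_i)\delta_{x_i}$. There is an absolute constant $c>0$ such that
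\[
\sup_{0\le\eps\le1/2}W_2(\rho^{h,\tau}_N,\rho_T)\ge c\Big(\tau+\frac h\tau\Big).
\]
\end{proposition}

These data satisfy all hypotheses of Theorem~\ref{th:rate} with a common $L$. Hence the best worst-case accuracy on a mesh of size $h$ is of order $\sqrt h$, and it is attained for $\tau\sim\sqrt h$.

\section{One step of the scheme}\label{sec:step}

We state the optimality conditions for a general reference measure, since we need them for both the discrete and the exact step.

\begin{lemma}[Optimality conditions]\label{lem:dual}
Let $m$ be a finite measure with compact support and mass greater than $1/s_1$. Let $\mu=\sum_{y\in Y}\mu_y\delta_y$ be a probability measure, with $Y$ finite and $\mu_y>0$. Let $um$ minimize
\[
\Phi(um)=\int\big(f(u)+Vu\big)\dd m+\frac1{2\tau}W_2^2(um,\mu)
\]
among probability measures, and let $\gamma$ be an optimal plan between $um$ and $\mu$. Then there is $\psi\in\R^Y$ such that the functions on $\R^d$
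\[
\ell_y(z)=V(z)+\frac{|z-y|^2}{2\tau}-\psi_y,\qquad\xi=-\min_{y\in Y}\ell_y,\qquad p=f^*(\xi)
\]
satisfy $u\in\partial f^*(\xi)$ $m$-a.e., $\ell_y(z)=-\xi(z)$ for $\gamma$-a.e. $(z,y)$, and
\begin{equation}\label{eq:value}
\min\Phi=\sum_{y\in Y}\psi_y\mu_y-\int p\dd m.
\end{equation}
\end{lemma}

\begin{proof}
Minimizers exist by the direct method. For $a\in\R^Y$, let $I(a)$ be the infimum of
\[
\int\Big[f\Big(\sum_yg_y\Big)+\sum_yg_y(z)\Big(V(z)+\frac{|z-y|^2}{2\tau}\Big)\Big]\dd m(z)
\]
over functions $g_y\ge0$ with $\int g_y\dd m=a_y$. The function $I$ is convex and never $-\infty$. It is finite near $(\mu_y)$, as one sees with constant $g_y$, so it has a subgradient $\psi$ there.

Write $\gamma=\sum_yg_ym\otimes\delta_y$. This family $(g_y)$ attains $I((\mu_y))=\min\Phi$. By the subgradient inequality, it minimizes $\int[f(\sum g_y)+\sum g_y\ell_y]\dd m$ among all nonnegative integrable families. With $s=\sum g_y$, the integrand is at least $f(s)-s\xi\ge-f^*(\xi)$, and a bounded Borel family attains this bound at every point. Therefore $(g_y)$ gives equality in both inequalities $m$-a.e., which proves all the assertions.
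\end{proof}

Apply the lemma with $m=\sum_xm_x\delta_x$ and $\mu=\rho^{h,\tau}_k$. Let $u^-$ and $u$ be the densities of $\rho^{h,\tau}_k$ and $\rho^{h,\tau}_{k+1}$, and put $\phi_x=\xi_x+V(x)$. Then $(u_x,p_x)\in G$, and
\begin{equation}\label{eq:opt}
\phi_x+\frac{|x-y|^2}{2\tau}=\psi_y\le\phi_{x'}+\frac{|x'-y|^2}{2\tau}\qquad\text{if }\gamma_{xy}>0\text{ and }x'\in\calT^h.
\end{equation}
We define the flux, the kinetic energy and the discrete slope by
\begin{gather*}
j_x=\frac1{m_x}\sum_y\gamma_{xy}\frac{x-y}\tau,\qquad K_x=\frac1{m_x}\sum_y\gamma_{xy}\frac{|x-y|^2}{2\tau^2},\\
S_y=\frac1\tau\max_{x\in\calT^h}\Big\{p_y-p_x+u^-_y\Big(V(y)-V(x)-\frac{|x-y|^2}{2\tau}\Big)\Big\}\ge0.
\end{gather*}

\begin{lemma}[Discrete energy-dissipation inequality]\label{lem:dEDI}
We have
\begin{equation}\label{eq:dEDI}
\F^h(\rho^{h,\tau}_{k+1})+\tau\sum_xm_x(K_x+S_x)\le\F^h(\rho^{h,\tau}_k).
\end{equation}
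Moreover, for all nodes $x,x'$,
\begin{equation}\label{eq:EL}
p_x-p_{x'}\le j_x\cdot(x'-x)+u_x\Big(V(x')-V(x)+\frac{|x'-x|^2}{2\tau}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:value},
\[
\F^h(\rho^{h,\tau}_k)-\min\Phi=\sum_{y\in\calT^h}m_y\big(f(u^-_y)+u^-_yV(y)+p_y\big)-\sum_{y\in Y}m_yu^-_y\psi_y.
\]
For each $y$, let $x$ attain the maximum in $S_y$. Using $\psi_y\le\xi_x+V(x)+|x-y|^2/(2\tau)$ and $f(u^-_y)-u^-_y\xi_x\ge-p_x$, we bound the right-hand side from below by $\tau\sum m_yS_y$. This is \eqref{eq:dEDI}.

By convexity of $f^*$, we have $p_x-p_{x'}\le u_x(\xi_x-\xi_{x'})$. By \eqref{eq:opt},
\[
\phi_x-\phi_{x'}\le\frac{(x-y)\cdot(x'-x)}\tau+\frac{|x'-x|^2}{2\tau}\qquad\text{if }\gamma_{xy}>0.
\]
Multiplying by $\gamma_{xy}/m_x$ and summing over $y$ gives \eqref{eq:EL}.
\end{proof}

The next lemma is a local form of the comparison with stationary states. It will let us treat unbounded densities.

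\begin{lemma}[Truncation]\label{lem:trunc}
For $M\in\R$, let $\bar u_x=\max\partial f^*(M-V(x))$ and $A=\{x:\phi_x>M\}$. Let $\tilde\gamma_{xy}=\gamma_{xy}$ if $y\notin A$, and $\tilde\gamma_{xy}=0$ otherwise. Then $\sum_y\tilde\gamma_{xy}\le m_x(u_x\wedge\bar u_x)$, and
\begin{equation}\label{eq:trunc}
n_x:=m_x\big(u_x\wedge\bar u_x-u^-_x\wedge\bar u_x\big)-\sum_y(\tilde\gamma_{xy}-\tilde\gamma_{yx})\ge0.
\end{equation}
In particular, $\sum m_x(u_x-\bar u_x)^+=\sum m_x(u^-_x-\bar u_x)^+-\sum n_x$ does not increase in a step.
\end{lemma}

\begin{proof}
By monotonicity of $\partial f^*$, we have $u\ge\bar u$ on $A$ and $u\le\bar u$ outside $A$. Taking $x'=y$ in \eqref{eq:opt} shows that $\phi_x\le\phi_y$ if $\gamma_{xy}>0$. Hence $\tilde\gamma_{xy}=0$ unless both $x$ and $y$ lie outside $A$. For $x\in A$ this gives $n_x=m_x(\bar u_x-u_x^-\wedge\bar u_x)\ge0$. For $x\notin A$, we have $\sum_y\tilde\gamma_{xy}\le m_xu_x$ and $\sum_y\tilde\gamma_{yx}=m_xu^-_x$, so again $n_x\ge0$. The last assertion follows by summing over $x$.
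\end{proof}

\section{Convergence in every regime}\label{sec:conv}

We work under the assumptions of Theorem~\ref{th:conv} and pass to subsequences without relabeling. The functions $p^h,j^h,K^h,S^h$ take, on $(k\tau,(k+1)\tau]\times Q_x$, the values $p_x,j_x,K_x,S_x$ of the step from $k$ to $k+1$. They vanish outside $\Omega_h$.

\subsection{Compactness results}
Summing \eqref{eq:dEDI} gives
\begin{equation}\label{eq:apriori}
\sup_t\int f(u^h_t)+\int_0^T\!\!\int(K^h+S^h)\le C,\qquad\sum_kW_2^2(\rho^{h,\tau}_k,\rho^{h,\tau}_{k+1})\le C\tau.
\end{equation}
Hence $W_2(\rho^{h,\tau}_t,\rho^{h,\tau}_{t'})\le C\sqrt{|t-t'|+\tau}$, and the Ascoli--Arzel\`a theorem gives a uniform limit $\rho\in C([0,T];\calP(\Omega))$. By superlinearity, the functions $u^h_t$ are equi-integrable, uniformly in $t$. Thus $\rho_t=u_t\Leb$, both $u^h_t$ and $u^h_{t-\tau}$ converge weakly in $L^1$ to $u_t$ for every $t$, and
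\begin{equation}\label{eq:lsc}
\F(\rho_t)\le\liminf\F^h(\rho^{h,\tau}_t).
\end{equation}
Since $|j^h|^2\le2u^hK^h$, the fluxes are equi-integrable, and $j^h\wto j$ weakly in $L^1$. The limit vanishes outside $\Omega$. For smooth $\varphi$, Taylor's formula gives
\[
\Big|\int\varphi\dd(\rho^{h,\tau}_{k+1}-\rho^{h,\tau}_k)-\tau\sum_xm_xj_x\cdot\nabla\varphi(x)\Big|\le C_\varphi W_2^2(\rho^{h,\tau}_k,\rho^{h,\tau}_{k+1}).
\]
By \eqref{eq:apriori}, the errors add up to $O(\tau)$. So \eqref{eq:CE} holds with $j$ in place of $uv$.

Until the final proof of this section, we assume $\kappa<\infty$.

\begin{lemma}[Compactness of the pressure]\label{lem:press}
There is $p$ such that, for every $\omega\Subset\Omega$, we have $p\in L^2(0,T;L^1(\omega))$ and $p^h\wto p$ weakly in $L^1((0,T)\times\omega)$. The pair $(u^h,p^h)$ generates a Young measure $\Upsilon_{t,z}$. For a.e. $(t,z)$, it is supported in the intersection of $G$ with one horizontal or one vertical line. In particular, $(u,p)\in G$ a.e.
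\end{lemma}

\begin{proof}
We may take $\omega$ smooth and connected, with $|\omega|>1/s_0$. Set $g=u^h+|j^h|$ and $g_1(t)=\|g_t\|_{L^1}\ge1$. By \eqref{eq:apriori}, $g_1$ is bounded in $L^2(0,T)$. Apply \eqref{eq:EL} in both directions and use $h\le C\tau$. This gives
\[
|p^h_t(z)-p^h_t(z')|\le Ch\big(g_t(z)+g_t(z')\big)\qquad\text{for }z,z'\in\Omega_h,\ |z-z'|\le h.
\]
Dividing a small vector $e$ into steps of length at most $h$, we find
\begin{equation}\label{eq:shift}
\|p^h_t(\cdot+e)-p^h_t\|_{L^1(\omega)}\le C(|e|+h)\,g_1(t).
\end{equation}
Let $\eta_\eps$ be an even mollifier in space. By \eqref{eq:shift}, the function $\bar p^h=p^h*\eta_h$ satisfies
\[
\|\bar p^h_t-p^h_t\|_{L^1(\omega)}\le Chg_1(t),\qquad\|\nabla\bar p^h_t\|_{L^1(\omega)}\le Cg_1(t).
\]
By \eqref{eq:lowp}, we have $0\le p^h_t\le C$ on the set $\omega\cap\{u^h_t\le s_0\}$, whose measure is at least $|\omega|-1/s_0$. The Poincar\'e inequality now bounds $\bar p^h$ in $L^2(0,T;W^{1,1}(\omega))$. By the Sobolev embedding, $\bar p^h$ is equi-integrable on $(0,T)\times\omega$, and hence so is $p^h$. This gives the weak limit $p$ and a Young measure supported in $G$, with barycenter $(u,p)$.

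Let $q^h=\arctan p^h$, with weak-$*$ limit $\bar q$, and let $\varphi\in C_c^\infty((0,T)\times\Omega)$. For fixed $\eps$, the functions $(\varphi u^h)*\eta_\eps$ converge pointwise and boundedly. Hence
\[
\iint\varphi u^h(q^h*\eta_\eps)\to\iint\varphi u\,(\bar q*\eta_\eps).
\]
By \eqref{eq:shift}, the $L^1$ norm of $q^h-q^h*\eta_\eps$ on the support of $\varphi$ is $O(\eps+h)$. Since $q^h$ is bounded and $u^h$ is equi-integrable, we can let $\eps\to0$ and obtain $u^hq^h\wto u\bar q$. Equivalently,
\[
\iint(s-s')(\arctan q-\arctan q')\dd\Upsilon_{t,z}(s,q)\dd\Upsilon_{t,z}(s',q')=0\qquad\text{a.e.}
\]
The integrand is nonnegative on $G\times G$. Thus any two points of the support share a coordinate, which forces the support to lie on one horizontal or vertical line. The corresponding section of $G$ is convex, so it contains the barycenter.
\end{proof}

\subsection{The energy-dissipation inequality}
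Let $\mathsf K$ and $\mathsf S$ be weak-$*$ limits of $K^h$ and $S^h$ as measures on $(0,T)\times\Omega$. Let $K$ and $S$ be the densities of their absolutely continuous parts.

\begin{lemma}\label{lem:EDI}
We have $p\in L^2(0,T;W^{1,1}(\Omega))$. There are $v,w\in L^2(u\dd z\dd t)$, vanishing on $\{u=0\}$, such that $j=uv$, $uw=-\nabla p-u\nabla V$, and for every $t$
\begin{equation}\label{eq:EDI}
\F(\rho_t)+\int_0^t\!\!\int_\Omega u\big(H^*_\kappa(v)+H_\kappa(w)\big)\le\F(\rho_0).
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa_h=0$ if $\kappa=0$, and $\kappa_h=h/\tau$ otherwise. All velocities $(x-y)/\tau$ lie in $\Lat_{\kappa_h}$, so $K^h\ge b\cdot j^h-u^hH_{\kappa_h}(b)$ for every $b\in\R^d$. In the limit, $K\ge b\cdot j-uH_\kappa(b)$ a.e., simultaneously for all rational $b$. Hence $j=uv$ and
\[
K\ge uH_\kappa^*(v)\ge\tfrac12u|v|^2.
\]

Now fix $a\in\Lat_\kappa$. Put $a_h=a$ if $\kappa=0$, and $a_h=(\kappa_h/\kappa)a$ otherwise. For $z$ in a compact subset of $\Omega$, consider the nodes $y=\Pi z$ and $x=\Pi(z+\tau a_h)$. They lie within $C\tau$ of $z$, and $(x-y)/\tau\to a$ uniformly. Indeed, $x-y=\tau a+O(h)$ if $\kappa=0$, and $x-y=\tau a_h$ on a regular grid with $\kappa>0$. By the definition of the discrete slope,
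\[
S^h_t(z)\ge\frac{p^h_t(z)-p^h_t(z+\tau a_h)}\tau+u^h_{t-\tau}(z)\Big(\frac{V(y)-V(x)}\tau-\frac{|x-y|^2}{2\tau^2}\Big).
\]
The first term converges to $-a\cdot\nabla p$ in distributions. The expression in parentheses is bounded, and it tends to $-a\cdot\nabla V(z)-|a|^2/2$ wherever $V$ is differentiable. By Egorov's theorem and equi-integrability,
\[
\mathsf S\ge-a\cdot(\nabla p+u\nabla V)-\tfrac12u|a|^2\qquad\text{for all }a\in\Lat_\kappa.
\]
Taking $a$ and $-a$ shows that $\nabla p$ is a measure. Letting $a$ tend to infinity in both directions along each axis shows that it has no singular part and vanishes a.e. on $\{u=0\}$. This defines $w$. Taking the supremum over a countable dense subset of $\Lat_\kappa$ gives
\[
S\ge uH_\kappa(w)\ge u\big(\tfrac12|w|^2-\tfrac18d\kappa^2\big).
\]
In particular, $\|\nabla p_t\|_{L^1(\Omega)}\le\|w_t\|_{L^2(\rho_t)}+\Lip(V)$ belongs to $L^2(0,T)$. The Poincar\'e inequality and Lemma~\ref{lem:press} give the stated regularity of $p$. Finally, we sum \eqref{eq:dEDI} up to time $t$ and use \eqref{eq:lsc} to obtain \eqref{eq:EDI}.
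\end{proof}

\subsection{The chain rule and the conclusion}
\begin{lemma}\label{lem:chain}
For a.e. $t\in(0,T)$,
\[
\F(\rho_0)-\F(\rho_t)\le\int_0^t\!\!\int_\Omega u\,v\cdot w.
\]
\end{lemma}

\begin{proof}
By mollification and dominated convergence, \eqref{eq:CE} holds for $\varphi=V$. It therefore suffices to prove
\begin{equation}\label{eq:chain}
\int_\Omega f(u_0)-\int_\Omega f(u_t)\le-\int_0^t\!\!\int_\Omega v\cdot\nabla p
\end{equation}
at every Lebesgue point $t$ of $t\mapsto\int_\Omega f(u_t)$.

\emph{Step 1. Truncation of the energy.} Fix $\alpha<\beta$ with $f^*(\alpha)>0$, so that $f^*$ is bi-Lipschitz on $[\alpha,\beta]$. Put $B=\max(|\alpha|,|\beta|)$, $s_\beta=\max\partial f^*(\beta)$, and
\[
\Theta(s)=\max_{\alpha\le\xi\le\beta}\big(s\xi-f^*(\xi)\big).
\]
The function $\Theta$ is convex and $B$-Lipschitz, and $\Theta\le f$. Define $\zeta(t,z)\in[\alpha,\beta]$ by
\[
f^*(\zeta)=\max\{f^*(\alpha),\min\{p,f^*(\beta)\}\}.
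\]
Since $(u,p)\in G$, the maximum defining $\Theta(u)$ is attained at $\zeta$. Thus $\zeta\in\partial\Theta(u)$.

On $Z=\{f^*(\alpha)<p<f^*(\beta)\}$ we have $u\in\partial f^*(\zeta)$, so $u$ is bounded there from above and from below by positive constants. The chain rule for Sobolev functions gives $u\nabla\zeta=\mathbf 1_Z\nabla p$, with $\nabla\zeta=0$ a.e. outside $Z$. Here we use that both gradients vanish a.e. where $\zeta$ takes one of the countably many values at which $f^*$ is not differentiable. By Lemma~\ref{lem:EDI}, both $\nabla\zeta$ and $\sqrt u\,\nabla\zeta$ belong to $L^2((0,T)\times\Omega)$.

\emph{Step 2. Truncation of the continuity equation.} Let $\|V\|=\max_{\overline\Omega}|V|$, and apply Lemma~\ref{lem:trunc} at every step with some $M>B+\|V\|$. Since $f(s)\ge f(\bar u_x)+(M-V(x))(s-\bar u_x)$, the bound on the initial energy gives
\[
\sum_xm_x\Big(\frac{\rho^h_0(\{x\})}{m_x}-\bar u_x\Big)^+\le\eps_M:=\frac C{M-\|V\|}.
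\]
Let $\tilde u^h$ be the reconstruction of $u_x\wedge\bar u_x$, and let $\tilde j^h$ be the flux defined from $\tilde\gamma$. Then $\tilde u^h$ is bounded and $|\tilde j^h|^2\le2\tilde u^hK^h$. So there are weak limits $\tilde u\in L^\infty$ and $\tilde j\in L^2$, which vanish outside $\Omega$. Lemma~\ref{lem:trunc} and the Taylor expansion used above give
\[
\|u_t-\tilde u_t\|_{L^1}\le\eps_M\ \text{ for a.e. }t,\qquad\partial_t\tilde u+\dv\tilde j=\mathsf n\ \text{ in }\mathcal D'((0,T)\times\R^d),
\]
where $\mathsf n$ is a nonnegative measure on $[0,T]\times\overline\Omega$ of mass at most $\eps_M$. Hence, for all $t'<t''$ outside a null set,
\begin{equation}\label{eq:truncCE}
\Big|\int_\Omega\varphi\,(\tilde u_{t''}-\tilde u_{t'})-\int_{t'}^{t''}\!\!\int_\Omega\tilde j\cdot\nabla\varphi\Big|\le\|\varphi\|_{L^\infty(\Omega)}\,\mathsf n([t',t'']\times\overline\Omega).
\end{equation}
This holds first for smooth $\varphi$. It extends to $\varphi\in H^1(\Omega)\cap L^\infty(\Omega)$, because $\Omega$ is Lipschitz and $\tilde j\in L^2$.

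We claim that
\begin{equation}\label{eq:jM}
|\tilde j|^2\le2uK,\qquad\tilde j\to j\ \text{ in }L^1\text{ as }M\to\infty.
\end{equation}
The first assertion is the limit of $K^h\ge b\cdot\tilde j^h-u^h|b|^2/2$. For the second, put $Z^h_M=\{p^h\ge f^*(M-\|V\|)\}$. At each step, this set contains the cells of the nodes in $A$. By the Cauchy--Schwarz inequality and \eqref{eq:apriori},
\[
\|j^h-\tilde j^h\|_{L^1}^2\le C\iint_{Z^h_M}u^h_{t-\tau}.
\]
The pressures are bounded in $L^1((0,T)\times\omega)$ for each $\omega\Subset\Omega$, so $\limsup_h|Z^h_M|\to0$ as $M\to\infty$. Equi-integrability proves the claim.

\emph{Step 3. We have $\zeta\in\partial\Theta(\tilde u)$ a.e.} Since $\bar u\ge s_\beta$, we have $u^h\wedge s_\beta\le\tilde u^h\le u^h$. Therefore
\[
\int(s\wedge s_\beta)\dd\Upsilon_{t,z}(s,q)\le\tilde u(t,z)\le u(t,z).
\]
If $\Upsilon_{t,z}$ is supported in $\{s\le s_\beta\}$, then $\tilde u=u$, and Step 1 applies. Otherwise its support contains a point with $s>s_\beta$, and hence with $q>f^*(\beta)$. By Lemma~\ref{lem:press}, the whole support then lies in $\{s\ge s_\beta,\ q>f^*(\beta)\}$. In this case $\tilde u\ge s_\beta$ and $\zeta=\beta\in\partial\Theta(\tilde u)$.

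\emph{Step 4. Time shifts.} Fix a small $\delta>0$. By Step 3 and \eqref{eq:truncCE}, for a.e. $t'\in(0,t)$,
\begin{align*}
\int_\Omega\big(\Theta(\tilde u_{t'})-\Theta(\tilde u_{t'+\delta})\big)&\le\int_\Omega\zeta_{t'}(\tilde u_{t'}-\tilde u_{t'+\delta})\\
&\le-\int_\Omega\nabla\zeta_{t'}\cdot\Big(\int_{t'}^{t'+\delta}\tilde j\Big)+B\,\mathsf n([t',t'+\delta]\times\overline\Omega).
\end{align*}
Integrate over $t'\in(0,t)$ and divide by $\delta$. The left-hand side is then at least
\[
\frac1\delta\int_0^\delta\!\!\int_\Omega\Theta(u)-\frac1\delta\int_t^{t+\delta}\!\!\int_\Omega f(u)-2B\eps_M.
\]
The map $t'\mapsto u_{t'}$ is weakly continuous in $L^1$, so $t'\mapsto\int_\Omega\Theta(u_{t'})$ is lower semicontinuous. Letting $\delta\to0$ yields
\[
\int_\Omega\Theta(u_0)-\int_\Omega f(u_t)\le-\int_0^t\!\!\int_\Omega\tilde j\cdot\nabla\zeta+3B\eps_M.
\]
Let $M\to\infty$. By \eqref{eq:jM} and dominated convergence, the right-hand side tends to $-\int_0^t\!\int_\Omega\mathbf 1_Z\,v\cdot\nabla p$.

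Finally, let $\beta\uparrow\infty$ and $\alpha\downarrow\inf\{f^*>0\}$. Then $\Theta\uparrow f$. Moreover, $v\cdot\nabla p$ is integrable and $\nabla p=0$ a.e. on $\{p=0\}$. This proves \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Let $\kappa<\infty$. Lemmas~\ref{lem:EDI} and~\ref{lem:chain} give
\[
\int_0^t\!\!\int_\Omega u\big(H^*_\kappa(v)+H_\kappa(w)-v\cdot w\big)\le0\qquad\text{for a.e. }t.
\]
The integrand is nonnegative, so it vanishes. This means that $v\in R_\kappa(w)$, and it also gives \eqref{eq:EE}. The other conditions in \eqref{eq:Pk} and \eqref{eq:CE} have already been proved. If $f$ is strictly convex, then $G$ contains no horizontal segment. By Lemma~\ref{lem:press}, $u^h$ then converges in measure, and hence in $L^1$.

Let $\kappa=\infty$. Distinct nodes of a regular grid are at distance at least $h$, so $W_1\le W_2^2/h$ on $\calP(\calT^h)$. By \eqref{eq:apriori}, $W_1(\rho^{h,\tau}_t,\rho^h_0)\le C\tau/h\to0$.
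\end{proof}

\section{The optimal rate}\label{sec:rate}

We now assume (A) and (B), and translate so that $0\in\Omega$. Since $\Omega$ is bounded, it suffices to prove Theorem~\ref{th:rate} for $h\le\tau\le\tau_0$, where $\tau_0\le1$ is a small constant. Note that \eqref{eq:apriori} holds under the hypotheses of that theorem. Fix $\lambda>\Lip(\nabla V)$, and require $\lambda\tau_0\le1/2$.

\subsection{Preliminaries}
Formula \eqref{eq:F} defines $\F$ on all compactly supported probability measures. The functional is $(-\lambda)$-convex along geodesics and along generalized geodesics \cite[Propositions 9.3.2 and 9.3.9]{AGS}. We use two consequences.

First, let $U$ be a bounded convex domain with $|U|>1/s_1$, and let $\mu$ have compact support. Then $\Phi_\mu=\F+W_2^2(\cdot,\mu)/(2\tau)$ has a unique minimizer $\sigma=J^U\mu$ in $\calP(U)$, and
\begin{equation}\label{eq:EVI}
(1-\lambda\tau)W_2^2(\sigma,\nu)\le2\tau\big(\Phi_\mu(\nu)-\Phi_\mu(\sigma)\big)\qquad\text{for all }\nu\in\calP(U).
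\end{equation}
For absolutely continuous $\mu$, this is the $(1/\tau-\lambda)$-convexity of $\Phi_\mu$ along generalized geodesics with base $\mu$; see \cite[Lemma 9.2.7 and Theorem 4.1.2]{AGS}. The general case follows by approximating $\mu$. By the triangle inequality, \eqref{eq:EVI} implies
\begin{equation}\label{eq:slope}
\F(\sigma)-\F(\nu)\le\frac{W_2(\sigma,\mu)}\tau\,W_2(\sigma,\nu)+\frac\lambda2W_2^2(\sigma,\nu).
\end{equation}
For $\nu\in\calP(\Omega)$, the same inequality holds with $\rho_0$ in place of $\sigma$ and $|\partial\F|(\rho_0)$ in place of $W_2(\sigma,\mu)/\tau$ \cite[Theorem 2.4.9]{AGS}.

Second, the exact iterates $\nu_0=\rho_0$, $\nu_{k+1}=J^\Omega\nu_k$ satisfy \cite[Theorems 4.0.4 and 4.0.9]{AGS}
\begin{equation}\label{eq:AGS}
\max_{k\le N}W_2(\nu_k,\rho_{k\tau})\le
\begin{cases}C\sqrt\tau&\text{if }\F(\rho_0)\le L,\\ C\tau&\text{if also }|\partial\F|(\rho_0)\le L.\end{cases}
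\end{equation}

By convexity of $\Omega$, there is $C_1$ such that the dilations $\Omega^\pm=(1\pm C_1h)\Omega$ satisfy $\Omega^-\subset\Omega_h\subset\Omega^+$. Let $D$ be the dilation of $\Omega$ with $|D|=|\Omega_h|$, so that $\Omega^-\subset D\subset\Omega^+$.

\begin{lemma}\label{lem:geom}\leavevmode
\begin{enumerate}
\item There are $r\le Ch$ and Borel functions $\chi_x\ge0$ on $D$, for $x\in\calT^h$, such that $\sum_x\chi_x=1$, $\int_D\chi_x=m_x$, and $\chi_x=0$ outside $B(x,r)$.
\item For every $\nu\in\calP(\Omega^+)$ of finite energy there is $\nu^-\in\calP(\Omega^-)$ with $W_2(\nu,\nu^-)\le Ch$ and $\F(\nu^-)\le\F(\nu)+Ch$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On each ray $\{se:s>0\}$, $|e|=1$, transport $\mathbf 1_{\Omega_h}(se)s^{d-1}\dd s$ monotonically onto the measure $g(e)\mathbf 1_D(se)s^{d-1}\dd s$ of the same mass. Since both sets lie between $\Omega^-$ and $\Omega^+$, we have $g=1+O(h)$, and points move by $O(h)$.

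By \cite[Theorem 1.2]{GS}, two measures of equal mass on a bounded Lipschitz domain, with densities $g_1,g_2$ between $1/2$ and $2$, are at $W_\infty$ distance at most $C\|g_1-g_2\|_\infty$. By scaling, the constant is uniform over our domains $D$. Thus $W_\infty(\Leb|_{\Omega_h},\Leb|_D)\le Ch$, and so $W_\infty(\sum m_x\delta_x,\Leb|_D)\le Ch$. Write a corresponding coupling as $\sum_x\delta_x\otimes\chi_x\Leb$.

(2) Choose $\theta<1$ with $|\theta\Omega|>1/s_1$, so that the uniform probability measure on $\theta\Omega$ has finite energy. Let $\nu^-$ be the point at time $s=2C_1h/(1-\theta)$ on the geodesic from $\nu$ to this measure. It is supported in the closure of $(1-s)\Omega^++s\theta\Omega\subset\Omega^-$. The estimates follow from geodesic semiconvexity and the lower bound on $\F$.
\end{proof}

By Jensen's inequality, $\rho^h_0=\Pi_\#\rho_0^-$ satisfies $\F^h(\rho_0^h)\le\F(\rho_0)+Ch$ and $W_2(\rho^h_0,\rho_0)\le Ch$. Together with lower semicontinuity, this shows that these data are admissible in both main theorems. In particular, the gradient flow is a weak solution of \eqref{eq:PDE}.

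\subsection{The error in one step}
\begin{lemma}\label{lem:onestep}
For every $k$,
\[
W_2^2\big(\rho^{h,\tau}_{k+1},J^D\rho^{h,\tau}_k\big)\le Ch^2\Big(1+\frac{W_2(\rho^{h,\tau}_k,\rho^{h,\tau}_{k+1})}\tau\Big).
\]
\end{lemma}

\begin{proof}
Write $\mu=\rho^{h,\tau}_k$, $\sigma=J^D\mu=u\Leb$ and $a=W_2(\sigma,\mu)$. In this proof, $\gamma,\psi,\ell_y,\xi,p$ are the objects of Lemma~\ref{lem:dual} for the \emph{exact} step, that is, for $m=\Leb|_D$. The discrete minimizer is $\rho^{h,\tau}_{k+1}=\sum m_xu^h_x\delta_x$, with optimal plan $\gamma^h$, and $\Phi^h$ is the functional minimized in \eqref{eq:JKO}.

\emph{Step 1. Second-order estimate for the exact pressure.} The functions $\xi$ and $p$ are locally Lipschitz on $\R^d$. At a.e. $z\in D$ we have $p(z')\ge p(z)+u(z)(\xi(z')-\xi(z))$ for all $z'$, and hence $\nabla p=u\nabla\xi$. Since $\xi\ge-\ell_y$ with equality $\gamma$-a.e., we also have
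\begin{equation}\label{eq:gradp}
\nabla\xi(z)=-\nabla\ell_y(z)\qquad\text{for }\gamma\text{-a.e. }(z,y).
\end{equation}
Thus $\|\nabla p\|_{L^1(D)}\le a/\tau+\Lip(V)$. By \eqref{eq:lowp} and the Poincar\'e inequality,
\begin{equation}\label{eq:W11}
\|p\|_{W^{1,1}(D)}\le C(1+a/\tau).
\end{equation}
At points of differentiability of $p$, define
\[
\Gamma(z)=\sup_{|e|\le2r}\big|p(z+e)-p(z)-e\cdot\nabla p(z)\big|.
\]
We claim that
\begin{equation}\label{eq:Gamma}
\int_D\Gamma\le C\frac{h^2}\tau\Big(1+\frac a\tau\Big).
\end{equation}

On a fixed neighborhood of $D$ we have $|\nabla\xi|\le C/\tau$ and $D^2\xi\ge-(C/\tau)I$. By (B), the function $\log(1+f^*)$ is $C_0$-Lipschitz. Since $r\le C\tau$, it follows that on $B(z,3r)$ both $1+p$ and all elements of $\partial f^*(\xi)$ are bounded by $C(1+p(z))$. As $f^*$ is convex and nondecreasing, we get
\[
|\nabla p|\le\frac C\tau(1+p(z)),\qquad D^2p\ge-\frac C\tau(1+p(z))I\qquad\text{on }B(z,3r).
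\]
Therefore
\[
e\mapsto p(z+e)-p(z)-e\cdot\nabla p(z)+\frac C\tau(1+p(z))|e|^2
\]
is convex and nonnegative on $B_{3r}$. Its value at any $e\in B_{2r}$ is at most its mean over $B(e,r)$, hence at most $3^d$ times its mean over $B_{3r}$. Consequently,
\[
\Gamma(z)\le\frac{3^d}{|B_{3r}|}\int_{B_{3r}}\big(p(z+e)-p(z)\big)\dd e+C\frac{r^2}\tau(1+p(z)).
\]
Integrate over $z\in D$. In the double integral, the pairs with $z+e\in D$ cancel by symmetry. For the other pairs, $z$ lies in the layer $D_r=\{z\in D:\dist(z,\partial D)\le3r\}$, and $|p(z+e)-p(z)|\le Cr(1+p(z))/\tau$. The trace inequality gives $\int_{D_r}(1+p)\le Cr\|1+p\|_{W^{1,1}(D)}$. Together with \eqref{eq:W11}, this proves \eqref{eq:Gamma}.

\emph{Step 2. The duality gap of the discrete minimizer.} For a node $x$ and any $z\in\R^d$, put
\[
\calE_x(z)=m_x\big(f(u^h_x)+p(z)\big)+\sum_y\gamma^h_{xy}\ell_y(z).
\]
Since $\ell_y\ge-\xi$, Fenchel's inequality gives $\calE_x\ge0$ on all of $\R^d$. By \eqref{eq:value},
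\begin{equation}\label{eq:gap1}
\sum_x\calE_x(x)=\Phi^h(\rho^{h,\tau}_{k+1})-\Phi_\mu(\sigma)+\sum_x\int_D\chi_x(z)\big(p(x)-p(z)\big)\dd z.
\end{equation}
As a discrete competitor, take the measure with masses $\int\chi_x\dd\sigma$, and the plan that sends the fraction $\chi_x(z)$ of $\gamma(\mathrm dz,y)$ to the node $x$. By Jensen's inequality, its internal energy is at most $\int_Df(u)$. Using $|D^2\ell_y|\le C/\tau$ and \eqref{eq:gradp}, we obtain
\begin{align*}
\Phi^h(\rho^{h,\tau}_{k+1})-\Phi_\mu(\sigma)&\le\sum_x\int\chi_x(z)\big(\ell_y(x)-\ell_y(z)\big)\dd\gamma(z,y)\\
&\le-\sum_x\int_D\chi_x(z)\,(x-z)\cdot\nabla p(z)\dd z+C\frac{r^2}\tau.
\end{align*}
When this is inserted in \eqref{eq:gap1}, the first-order terms cancel, and we find
\begin{equation}\label{eq:gap2}
\sum_x\calE_x(x)\le\int_D\Gamma+C\frac{r^2}\tau.
\end{equation}

\emph{Step 3. The duality gap of the reconstruction.} Let $\hat\rho=\sum_xu^h_x\chi_x\Leb\in\calP(D)$, so that $W_2(\hat\rho,\rho^{h,\tau}_{k+1})\le r$. Couple $\hat\rho$ to $\mu$ by the plan $\sum_{x,y}\gamma^h_{xy}(\chi_x/m_x)\Leb\otimes\delta_y$. Jensen's inequality and \eqref{eq:value} give
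\[
\Phi_\mu(\hat\rho)-\Phi_\mu(\sigma)\le\sum_x\frac1{m_x}\int_D\chi_x(z)\calE_x(z)\dd z.
\]
For $|z-x|\le r$, we use the nonnegativity of $\calE_x$ at the reflected point $2x-z$:
\begin{align*}
\calE_x(z)&\le\calE_x(z)+\calE_x(2x-z)\\
&\le2\calE_x(x)+m_x\big(p(z)+p(2x-z)-2p(x)\big)+Cm_xu^h_x\frac{r^2}\tau.
\end{align*}
The second difference of $p$ is at most $3\Gamma(z)$. By \eqref{eq:gap2} and \eqref{eq:Gamma},
\[
\Phi_\mu(\hat\rho)-\Phi_\mu(\sigma)\le5\int_D\Gamma+C\frac{r^2}\tau\le C\frac{h^2}\tau\Big(1+\frac a\tau\Big).
\]
Now \eqref{eq:EVI} shows that $\delta=W_2(\rho^{h,\tau}_{k+1},\sigma)$ satisfies $\delta^2\le Ch^2(1+a/\tau)$. Since $a\le W_2(\mu,\rho^{h,\tau}_{k+1})+\delta$ and $h\le\tau$, Young's inequality completes the proof.
\end{proof}

\subsection{Propagation of the error}
\begin{proof}[Proof of Theorem~\ref{th:rate}]
Let $\sigma_0=\rho_0$ and $\sigma_{k+1}=J^D\rho^{h,\tau}_k$, and let $\nu_k$ be as in \eqref{eq:AGS}. Put
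\[
E_k=W_2(\sigma_k,\nu_k),\quad\delta_k=W_2(\sigma_k,\rho^{h,\tau}_k),\quad a_k=W_2(\sigma_{k+1},\rho^{h,\tau}_k),\quad b_k=W_2(\nu_{k+1},\nu_k).
\]
Then $E_0=0$ and $\sum b_k^2\le C\tau$. By \eqref{eq:apriori} and the Cauchy--Schwarz inequality, $\sum_kW_2(\rho^{h,\tau}_k,\rho^{h,\tau}_{k+1})\le C$. Thus Lemma~\ref{lem:onestep} and $\delta_0\le Lh$ give
\begin{equation}\label{eq:sumdelta}
\sum_{k=0}^N\delta_k^2\le C\frac{h^2}\tau.
\end{equation}
We collect the error terms in
\[
\calR_k=\tau\big(E_k^2+E_{k+1}^2+b_k^2+\tau^2\big)+\frac{h^2+\delta_k^2}\tau.
\]
For $n\le N$, they satisfy
\begin{equation}\label{eq:sumR}
\sum_{k<n}\calR_k\le2\tau\sum_{k\le n}E_k^2+C\Big(\tau^2+\frac{h^2}{\tau^2}\Big).
\end{equation}
If $X$ is the distance between any two of $\rho^{h,\tau}_k,\sigma_k,\sigma_{k+1},\nu_k,\nu_{k+1}$, then $X\le E_k+E_{k+1}+b_k+\delta_k$. By Young's inequality,
\[
\tau X^2+(h+\delta_k)(X+h+\delta_k)+h\tau\le C\calR_k.
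\]

Let $\nu\in\{\nu_k,\nu_{k+1}\}$ and $\sigma\in\{\sigma_k,\sigma_{k+1}\}$. Apply \eqref{eq:EVI} to the step in $D$ with test measure $\nu^-$, and to the step in $\Omega$ with test measure $\sigma^-$. By Lemma~\ref{lem:geom}(2) and the preceding bound,
\begin{align*}
W_2^2(\sigma_{k+1},\nu)&\le W_2^2(\sigma_k,\nu)-a_k^2+2\tau\big(\F(\nu)-\F(\sigma_{k+1})\big)+C\calR_k,\\
W_2^2(\nu_{k+1},\sigma)&\le W_2^2(\nu_k,\sigma)-b_k^2+2\tau\big(\F(\sigma)-\F(\nu_{k+1})\big)+C\calR_k.
\end{align*}
Adding these, first with $(\nu,\sigma)=(\nu_k,\sigma_{k+1})$ and then with $(\nu,\sigma)=(\nu_{k+1},\sigma_k)$, gives
\begin{align}
E_{k+1}^2-E_k^2&\le2\tau\big(\F(\nu_k)-\F(\nu_{k+1})\big)-a_k^2-b_k^2+C\calR_k,\label{eq:r1}\\
E_{k+1}^2-E_k^2&\le2\tau\big(\F(\sigma_k)-\F(\sigma_{k+1})\big)-a_k^2-b_k^2+C\calR_k.\label{eq:r2}
\end{align}
Sum \eqref{eq:r1} and use \eqref{eq:sumR}. For small $\tau_0$, the discrete Gronwall lemma yields $E_n^2\le C(\tau+h^2/\tau^2)$.

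Suppose now that the slope of $\rho_0$ is at most $L$. Set $a_{-1}=b_{-1}=\tau|\partial\F|(\rho_0)$ and $\calR_{-1}=0$. Apply \eqref{eq:slope}, or its version for $\rho_0$ when $k=0$, with the test measures $\nu_{k+1}$ and $\sigma_{k+1}^-$. This gives
\begin{align*}
\tau\big(\F(\nu_k)-\F(\nu_{k+1})\big)&\le b_{k-1}b_k+C\calR_k,\\
\tau\big(\F(\sigma_k)-\F(\sigma_{k+1})\big)&\le a_{k-1}(a_k+\delta_k+Ch)+C\calR_k\le a_{k-1}a_k+C(\calR_{k-1}+\calR_k).
\end{align*}
In the last inequality we used Young's inequality, together with $\tau a_{k-1}^2\le C\calR_{k-1}$ for $k\ge1$ and $\tau a_{-1}^2\le C\calR_0$. The average of \eqref{eq:r1} and \eqref{eq:r2} becomes
\[
E_{k+1}^2-E_k^2\le\tfrac12(a_{k-1}^2-a_k^2)+\tfrac12(b_{k-1}^2-b_k^2)+C(\calR_{k-1}+\calR_k).
\]
The first two terms on the right telescope, and their sum is at most $L^2\tau^2$. By \eqref{eq:sumR} and the Gronwall lemma, $E_n^2\le C(\tau^2+h^2/\tau^2)$.

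In both cases we conclude from \eqref{eq:sumdelta}, \eqref{eq:AGS} and
\[
W_2(\rho^{h,\tau}_k,\rho_{k\tau})\le\delta_k+E_k+W_2(\nu_k,\rho_{k\tau}).\qedhere
\]
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $g(z)=\cos\pi z$ and $c_k=\int g\dd\rho^{h,\tau}_k$, so that $c_0=\eps/2$. The gradient flow has density $1+\eps e^{-\pi^2t}g$. Hence
\begin{equation}\label{eq:low0}
\pi W_2(\rho^{h,\tau}_N,\rho_T)\ge c_N-\tfrac\eps2e^{-\pi^2}.
\end{equation}

\emph{The term $h/\tau$.} Take $\eps=h/(4\pi\tau)$. Then $\phi=f'(u_0)$ has Lipschitz constant at most $2\pi\eps=h/(2\tau)$, so $|\phi(x)-\phi(y)|\le|x-y|^2/(2\tau)$ for all nodes $x,y$. If $\gamma$ is an optimal plan between $\rho\in\calP(\calT^h)$ and $\rho^h_0$, convexity gives
\[
\F^h(\rho)+\frac{W_2^2(\rho,\rho^h_0)}{2\tau}\ge\F^h(\rho^h_0)+\int\Big(\phi(x)-\phi(y)+\frac{|x-y|^2}{2\tau}\Big)\dd\gamma\ge\F^h(\rho^h_0).
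\]
The minimizer is unique by strict convexity, so the scheme never moves. By \eqref{eq:low0}, the error is at least $c_1h/\tau$ for some absolute $c_1>0$.

\emph{The term $\tau$.} Here $p=u$, and Lemma~\ref{lem:trunc} shows that $u\le3/2$ at all steps. Since $0\le\F^h\le\eps^2/2$ along the scheme, the numbers $d_k=W_2(\rho^{h,\tau}_k,\rho^{h,\tau}_{k+1})$ satisfy $\sum d_k^2\le\eps^2\tau$.

Consider the step from $k$ to $k+1$. We have $j_1\le0$, because $x_1$ is the leftmost node. For $i\ge2$, inequality \eqref{eq:EL} gives $hj_i\le u_{i-1}-u_i+u_ih^2/(2\tau)$. We use $g'\le0$ on $[0,1]$ and sum by parts; the boundary terms are $O(h)$ because $g'(0)=g'(1)=0$. This yields
\[
\sum_ihj_ig'(x_i)\ge\sum_{i\ge2}(u_{i-1}-u_i)g'(x_i)-\frac{\pi h}{2\tau}\ge-\pi^2c_{k+1}-C\frac h\tau.
\]
By Taylor's formula, $(1+\pi^2\tau)c_{k+1}\ge c_k-Ch-Cd_k^2$. Iterating, we get
\[
c_N\ge\frac\eps2(1+\pi^2\tau)^{-1/\tau}-C\frac h\tau-C\eps^2\tau.
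\]
We have $(1+\pi^2\tau)^{-1/\tau}-e^{-\pi^2}\ge c\tau$ for $\tau\le1$. Thus, for a small absolute value of $\eps$, inequality \eqref{eq:low0} shows that the error is at least $c_2\tau-Ch/\tau$ with $c_2>0$. The larger of the two lower bounds is at least $c(\tau+h/\tau)$.
\end{proof}

\end{document}
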